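\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZG}{\mathbb{Z}[G]}
\newcommand{\Zs}{\mathbb{Z}[s^{\pm1}]}
\newcommand{\Fe}{F_{\rm ev}}
\newcommand{\Fo}{F_{\rm od}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\begin{center}
{\bf\LARGE Quillen's plus construction, one--relator groups and the D(2) problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf MSC}: 57M20, 19D06, 20F05, 20F06\\
{\bf Keywords}: D(2) problem, plus construction, one--relator group

\begin{quote}
We construct a single two--generator one--relator group such that the countable connected 3--complexes of cohomological dimension at most 2 are, up to homotopy, exactly the plus constructions on the covers of its Cayley complex. For a finite non-contractible complex $X$ of this kind, with the relator allowed to depend on $X$, a finite cover suffices if and only if $\chi(X)=0$, and a cover with finitely generated fundamental group suffices if and only if $\chi(X)\le0$. For the remaining finite complexes, finitely generated subgroups of two--relator groups suffice.
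\end{quote}

\section{Introduction}

Call a connected cell complex $X$ of dimension at most 3 a {\sl D(2) complex} if $H^3(X;\beta)$ vanishes for every coefficient bundle $\beta$. Wall \cite{Wall} asked whether each finite D(2) complex has the homotopy type of a finite 2--complex. Mannan \cite[Theorem 3.4]{Man} proved that it always has the homotopy type of a plus construction on the Cayley complex of some finite presentation.

A negative answer to Wall's question was announced in \cite{Ope}. Examples with six cells followed in \cite{BBMN}, which relies on \cite{Ope}, and in \cite{Iva}, which does not. So the plus construction cannot be removed from Mannan's theorem, and it remains to ask how far the presentation can be restricted. The theorem itself places no restriction on it. Ivanov's example, by contrast, is a plus construction on the Cayley complex of a two--generator one--relator group. We show that once covering spaces are allowed this is the general case. Moreover the group may be fixed once and for all, and $X$ need not be finite.

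\medskip
{\bf There is a torsion--free two--generator one--relator group such that every countable D(2) complex is, up to homotopy, a plus construction on a cover of its Cayley complex.}
\medskip

This is proved in \S2. The covers used there have infinitely generated fundamental groups. Most of the paper concerns what can be done with finitely generated ones, and here the Euler characteristic gives the complete answer.

\medskip
{\bf Every finite non-contractible D(2) complex $X$ is, up to homotopy, a plus construction on $K(E,1)$, where $E$ is a finitely generated subgroup of a torsion--free group with two generators and at most two relators. One relator suffices if and only if $\chi(X)\le0$. A finite cover of a two--generator one--relator Cayley complex suffices if and only if $\chi(X)=0$.}
\medskip

In \S3 we find a single word whose lifts to a finite graph can replace all the relators in Mannan's theorem. In \S4 we impose small cancellation and complete the proof, and in \S5 we draw some consequences. No proof here uses the counterexamples above.

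That a space is a plus construction on some aspherical space is the Kan--Thurston theorem \cite{KT}, of which \cite{BDH}, \cite{Mau} and \cite{Lea} give finite and non-positively curved versions. These do not bound the number of relators of an ambient group. From them we take the idea of replacing discs by acyclic groups, and from \cite{Lea} the idea that local injections then induce injections of groups. The use in \S3 of sparsely supported elements of a wreath product goes back to \cite{NN}, and the proof of Lemma \ref{stab} is modelled on homological stability arguments. The necessity of $\chi(X)\le0$ comes from work of Helfer and Wise \cite{HW} and of Louder and Wilton \cite{LW}.

\bigskip
We now fix some conventions. Paths are composed from left to right, modules are left modules, and $[g,h]=ghg^{-1}h^{-1}$. Covers are connected.

A map $\K\to X$ of connected complexes is {\sl acyclic} if it is onto on $\pi_1$ and induces an isomorphism on homology with coefficients in $\Z[\pi_1X]$. Such a map exists exactly when $X$ has the homotopy type of the plus construction on $\K$ with respect to a perfect normal subgroup, namely the kernel on $\pi_1$. We then say simply that $X$ is a plus construction on $\K$. Composites of acyclic maps are acyclic. An acyclic map remains acyclic when 2--cells are attached along loops in $\K$ and along their images in $X$. See \cite{HH} for these facts.

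A {\sl folded graph} over an alphabet is a directed graph whose edges carry letters, such that at each vertex each letter occurs on at most one outgoing and at most one incoming edge. A group word spells at most one path from a given vertex. An element of the free group is {\sl readable} at a vertex if its reduced word spells a path from there.

We use the standard theory of one--relator groups and small cancellation from \cite{LS}. In particular, if a non-trivial relator defines a torsion--free one--relator group, then the Cayley complex is aspherical.

\section{The plus construction applied to the covers of one Cayley complex}

The finite case of our first lemma is Mannan's theorem. The countable case needs only Eilenberg's swindle in addition.

\begin{lem}\label{mannan}
A countable D(2) complex $X$ is a plus construction on a countable 2--complex, which may be taken finite if $X$ is finite.
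\end{lem}

\begin{proof}
Let $G=\pi_1X$ and $C_*=C_*(\tilde X)$. As $H^3(X;C_3)=0$, the boundary map $C_3\to C_2$ is split injective. Let $S$ be its cokernel. Wedging a disc onto $X$ adds a summand $\ZG$ to $S$. If $X$ is finite then $S$ is stably free, and finitely many discs make it free. In general $S$ is a countably generated projective module, and countably many discs make it free.

Now $H_*(\tilde X,\tilde X^{(1)})$ is the free module $S$ in degree 2, and $\pi_2(X,X^{(1)})$ maps onto it. Represent a basis by discs and attach 2--cells to $X^{(1)}$ along their boundaries. The resulting map to $X$ is acyclic by the five lemma.
\end{proof}

\begin{lem}\label{bounded}
There are a finite alphabet $x_1,\dots,x_k$ and non-empty reduced words $r_1,\dots,r_l$ with the following property. Every countable connected 2--complex is homotopy equivalent to a simplicial 2--complex whose 1--skeleton is a folded graph over the $x_i$, and in which the boundary of each triangle spells some $r_j$.
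\end{lem}

\begin{proof}
Start from the Cayley complex of a countable presentation whose relators are non-empty, possibly unreduced, words. Replace each generator $x$ by a sequence $x^{(1)},x^{(2)},\dots$ with relations $x^{(i)}=x^{(i+1)}$, and use a different $x^{(i)}$ for each occurrence of $x$. The homotopy type is unchanged, and each generator now occurs at most three times.

Replace the 0--cell by the plane tiled with unit squares, and attach the loop of the $i$th generator at $(i,0)$. Number the corners of the 2--cells $1,2,\dots$. At the $j$th corner, join the two adjacent letters by the path which runs up to height $j$, then horizontally, then down. Collapsing the plane shows that the homotopy type is again unchanged. Each vertical line is used at most six times and each horizontal line at most once. Triangulate every 2--cell by a zigzag of diagonals, and subdivide barycentrically twice. This gives a simplicial complex whose vertex degrees are bounded by an absolute constant $d$.

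Colour its vertices with $1,\dots,d^2+1$, so that distinct vertices at distance at most 2 have distinct colours. Direct each edge from its lower colour $i$ to its higher colour $j$ and give it the letter $x_{ij}$. The graph is folded, and each triangle spells a word $x_{hi}x_{ij}x_{hj}^{-1}$.
\end{proof}

Put $r_{l+j}=r_j^{-1}$. Let $\Phi$ be free on $x_1,\dots,x_k,u_1,\dots,u_{2l}$, and list these letters as $g_1,\dots,g_q$. The word
$$\omega=\prod_{j=1}^{2l}u_jr_ju_j^{-1}$$
is a non-trivial element of $[\Phi,\Phi]$.

\begin{lem}\label{gamma}
There is a torsion--free two--generator one--relator group $\Gamma$ which contains a group $\Lambda$ obtained from $\Phi$ by amalgamating an acyclic group along each of the cyclic subgroups $\langle g_1\rangle,\dots,\langle g_q\rangle,\langle\omega\rangle$.
\end{lem}

\begin{proof}
Define
\begin{align*}
\Delta&=\langle b,g_0,g_1,\dots,g_q\mid \omega=b[b,g_0]\rangle,\\
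\Delta_1&=\langle\Delta,a_0,\dots,a_q\mid a_iba_i^{-1}=g_i\rangle,\\
\Delta_2&=\langle\Delta_1,z\mid b=z^2\rangle.
\end{align*}
Here $\Delta$ is an amalgam of $\Phi$ and the free group on $b,g_0$ along a cyclic subgroup. All three groups are torsion--free, and each embeds in the next.

The kernel of the map from $\Delta_1$ onto the free group on the $a_i$ is a tree product of copies of $\Delta$. Let $A$ be the subgroup generated by the copies $\sigma\Delta\sigma^{-1}$, where $\sigma$ runs over the positive words in the $a_i$, including the empty word. These copies form a subtree. So, writing $b_\sigma=\sigma b\sigma^{-1}$, we have
$$A=\langle b_\sigma\mid\omega(b_{\sigma a_1},\dots,b_{\sigma a_q})=b_\sigma[b_\sigma,b_{\sigma a_0}]\rangle.$$
The relation indexed by $\sigma$ abelianizes to $b_\sigma=0$, so $H_1(A)=H_2(A)=0$. As a tree product of free groups along cyclic subgroups, $A$ has cohomological dimension at most 2. Hence $A$ is acyclic.

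The group $A$ consists of $\Delta$ with a copy of $A$ amalgamated along each of $g_0,\dots,g_q$. In $\Delta_2$ the subgroups $A$ and $zAz^{-1}$ generate $\Lambda=A*_{\langle b\rangle}A$, in which a copy of $A$ is amalgamated along $b$ as well. The copies along $b$ and $g_0$ generate the acyclic group $A*A$, which is amalgamated with $\Phi$ along $\omega$. So $\Lambda$ has the required form.

Eliminating $b$ and the $g_i$ gives a one--relator presentation of $\Delta_2$. Its cyclically reduced relator involves at least two generators, as $\Delta_2$ is torsion--free and not free. List the generators as $z_0,\dots,z_p$ so that $z_0$ and $z_p$ occur. By the Freiheitssatz, $\langle\Delta_2,t\mid tz_it^{-1}=z_{i+1},\ 0\le i<p\rangle$ is an HNN extension. It has a presentation with generators $t,z_0$ and one relator, and we take it for $\Gamma$.
\end{proof}

\begin{thm}\label{universal}
Let $Y$ be the Cayley complex of this presentation of $\Gamma$. Up to homotopy, the countable D(2) complexes are exactly the plus constructions on covers of $Y$.
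\end{thm}

\begin{proof}
A plus construction on a cover of $Y$ adds countably many cells of dimensions 2 and 3 and preserves cohomology with local coefficients. So it is a countable D(2) complex.

For the converse, Lemma \ref{mannan} allows us to consider only a 2--complex $Z$ as in Lemma \ref{bounded}. Enlarge $Z^{(1)}$ as follows. For each triangle, whose boundary spells $r_j$ from a vertex $v$ say, add a vertex $o$ and a $u_j$--edge from $o$ to $v$. For each $i\ne j$ add a $u_i$--edge from $o$ to a further new vertex, which carries loops $x_1,\dots,x_k$. We obtain a folded graph $\Theta$ over $g_1,\dots,g_q$.

Call the new loops, and the closed paths spelling $\omega$ from the vertices $o$, {\sl marked}. Attaching discs to $\Theta$ along the marked paths gives a complex $Z'$. Collapsing the discs on the new loops, and then the $u_i$--edges, shows that $Z'\simeq Z$.

Instead of a disc, attach to each marked path a cylinder, whose other end lies in a new copy of the classifying space of the corresponding acyclic group of Lemma \ref{gamma} and represents the amalgamated element. The resulting space $Z''$ is aspherical, being a graph of aspherical spaces with $\pi_1$--injective edge maps. Collapsing each classifying space to a point gives an acyclic map $Z''\to Z'$.

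Since $\Theta$ is folded, $J=\pi_1\Theta$ is a subgroup of $\Phi$ and the vertices of $\Theta$ are distinct cosets $Jg$. If a marked path spells $v$ from $Jg$ then $g\langle v\rangle g^{-1}\subset J$, so $Jg\langle v\rangle=Jg$. Thus distinct marked paths spelling $v$ give distinct double cosets, and each edge group of $Z''$ maps onto the corresponding edge group of $\Lambda$. Hence $\pi_1Z''\to\Lambda$ takes reduced words to reduced words, and is injective (compare \cite{Bass}). As $Y$ is aspherical, $Z''$ is homotopy equivalent to the cover of $Y$ with fundamental group $\pi_1Z''$.
\end{proof}

\section{Finite D(2) complexes of non-positive Euler characteristic}

In this section $X$ is a finite D(2) complex with $\chi(X)=-c\le0$, and $G=\pi_1X$. We will find a finite folded graph over $\{t,b\}$, and closed paths in it which all spell the same word, such that $X$ is a plus construction on the resulting 2--complex. The next lemma shows that only the homology classes of the lifted paths matter.

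\begin{lem}\label{change}
Let $\K$ consist of a connected graph $\Theta$ and $n$ 2--cells, and let $f\colon\K\to X$ be acyclic. Let $\tilde\Theta$ be the induced $G$--cover, and let $z_1,\dots,z_n\in H_1(\tilde\Theta)$ be the classes of lifts of the attaching loops. Suppose $\K'$ is obtained by attaching $n$ 2--cells to $\Theta$ along loops with closed lifts, whose classes are obtained from the $z_i$ by an invertible matrix over $\ZG$. Then $f|_\Theta$ extends to an acyclic map $\K'\to X$.
\end{lem}

\begin{proof}
We may take $f$ to be an inclusion. Then $H_*(\tilde X,\tilde\Theta)$ is free and concentrated in degree 2, with a basis whose boundaries are the $z_i$. So it also has a basis $e_1,\dots,e_n$ whose boundaries are the classes of the new loops. The lift of the $i$th new loop bounds a disc in $\tilde X$. The class of this disc differs from $e_i$ by an element of $H_2(\tilde X)=\pi_2X$, so we may choose the disc to represent $e_i$. These discs define a map $\K'\to X$, which is acyclic by the five lemma.
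\end{proof}

By Lemma \ref{mannan}, $X$ is a plus construction on the Cayley complex of a presentation $\langle x_0,\dots,x_e\mid r_1,\dots,r_m\rangle$ with $m=e-c$. Since there are fewer relators than generators, there is a surjection $\phi\colon G\to\Z$. After a change of free basis we have $\phi(x_0)=1$ and $\phi(x_j)=0$ for $j\ge1$. Write $s$ for the image of $x_0$ in $G$, and let $N=\ker\phi$. Then $N$ is generated by the elements $s^kx_js^{-k}$ with $k\in\Z$ and $j\ge1$.

\medskip
{\bf The graph.} Let $n$ be any prime which is sufficiently large in terms of $e$. The graph $\Theta$ has vertex set
$$\Z/n\ \sqcup\ \{p_1,\dots,p_c\}\ \sqcup\ \{q_1,\dots,q_c\},$$
and we put $V=\Z/n\sqcup\{p_1,\dots,p_c\}$. Each edge has a letter and also a {\sl weight} in $G$. The $t$--edges are $i\to i+1$, $p_j\to q_j$ and $q_j\to p_j$, and all have weight $s$. No $b$--edge meets any $q_j$. The $b$--edges form the cycles of a permutation of $V$, as follows:
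\begin{itemize}
\item the 3--cycle $(0\ 1\ 2)$;
\item transpositions $(a_j\ p_j)$ for $1\le j\le c$, with $a_j\in\Z/n$, and one further transposition inside $\Z/n$ if $c$ is odd;
\item $4e$ loops with weights $x_j^{\pm1}$ and $sx_j^{\pm1}s^{-1}$, for $1\le j\le e$;
\item a loop at each remaining vertex, which we call {\sl plain}.
\end{itemize}
The $b$--edges outside the third item have weight 1. The vertices of $\Z/n$ in the second and third items are distinct, and are the first few terms of $5,8,11,\dots$. Let $\Sigma$ consist of these and $0,1,2$. Then $\Sigma\cap(\Sigma-2)=\{0\}$, the loops at $-1$ and $-2$ are plain, and $3(|\Sigma|+c)<n$.

Multiplying weights along paths gives a homomorphism $\pi_1(\Theta,0)\to G$. The group $\pi_1(\Theta,0)$ is free of rank $n+c+1$. Take the basis given by a maximal tree which contains the $t$--edges $i\to i+1$ for $0\le i\le n-2$. The $b$--edge $0\to1$ gives a basis element of weight $s^{-1}$, and the loop of weight $x_j$ at $i$ gives one of weight $s^ix_js^{-i}$. Nielsen moves among these $e+1$ elements make their weights $x_0,\dots,x_e$. Multiplying the other $n-m$ basis elements by words in these, we make their weights 1, leaving alone those which come from plain loops.

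Attach 2--cells to $\Theta$ along $r_1,\dots,r_m$ and along these $n-m$ elements. The resulting complex $\K$ is homotopy equivalent to our Cayley complex. So there is an acyclic map $\K\to X$ which induces the weight homomorphism.

The cover $\tilde\Theta$ has vertices $(g,u)$, with $g\in G$ and $u$ a vertex of $\Theta$. We call $\phi(g)$ the {\sl height} of $(g,u)$. The $b$--edges preserve height. Let $M=H_1(\tilde\Theta)$. It is generated by the classes $z_1,\dots,z_n$ of Lemma \ref{change}, and we may take $z_1$ and $z_2$ to be the plain loops at $(1,-1)$ and $(1,-2)$.

We use two $\ZG$--linear maps
$$\kappa\colon M\to\ZG,\qquad\epsilon\colon M\to\Zs.$$
The first is the coefficient of the edge $z_1$, so $\kappa(z_1)=1$ and $\kappa(z_i)=0$ for $i>1$. The second sends $t$--edges to 0 and $b$--edges of height $k$ to $s^k$. Here $\ZG$ acts on $\Zs$ through $g\mapsto s^{\phi(g)}$, and we write $I$ for the kernel of this ring map. We also regard $\Zs$ as a subring of $\ZG$.

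Let $F$ be free on $t,b$ and put $b_k=t^kbt^{-k}$. Let $\Fe$ and $\Fo$ be generated by the $b_k$ with $k$ even and with $k$ odd respectively. We also write $\epsilon$ for the homomorphism $\Fe*\Fo\to\Zs$ with $\epsilon(b_k)=s^k$. If $v$ spells a closed path of weight 1 at $u$, let $[v]_u\in M$ be the class of its lift at $(1,u)$. Then $\epsilon([v]_u)=\epsilon(v)$.

\medskip
{\bf The monodromy.} For a finite set $U$, let $W(U)\subset N\wr{\rm Sym}(U)$ consist of the elements whose permutation is even and whose entries have product in $[N,N]$. This group acts on $N\times U$ on the right. The {\sl support} of an element is the set of $u\in U$ which are moved or have a non-trivial entry. A {\sl pair} is a diagonal element with entries $g,g^{-1}$ in two places and 1 elsewhere.

Suppose $|U|\ge5$. Then $W(U)$ is generated by ${\rm Alt}(U)$ and the pairs, because $[(g,g^{-1},1),(h,1,h^{-1})]=([g,h],1,1)$. We also have:
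\begin{quote}
$(*)$ If a diagonal element has an entry $g$ and two other entries equal to 1, then its commutator with a 3--cycle on these places is a pair with entries $g^{\pm1}$.
\end{quote}
It follows that $W(U)$ is perfect. The stabilizer of $(g,u)$ is $W(U\setminus\{u\})$. Any point of $N\times U$ can be moved to any other by an element whose support has size at most 3.

Both $t^2$ and $b$ are readable on $V$ and permute it. Recording end points and weights therefore gives a homomorphism $\rho\colon\Fe\to N\wr{\rm Sym}(V)$. The resulting action on $N\times V$ is path lifting in $\tilde\Theta$.

\begin{lem}\label{mono}
The image of $\rho$ is $W(V)$.
\end{lem}

\begin{proof}
Each generator $\rho(b_k)$ lies in $W(V)$ by construction. The supports of $\rho(b_0^2)$ and $\rho(b_2^2)$ lie in $\Sigma$ and $\Sigma-2$. So their commutator is that of 3--cycles on $\{0,1,2\}$ and $\{-2,-1,0\}$, which is a 3--cycle with trivial entries. Conjugating by powers of $t^2$ gives all its rotations in $\Z/n$. As $n$ is prime, their supports form a connected hypergraph, so they generate ${\rm Alt}(\Z/n)$. Conjugating $(a_j\ {-1}\ {-2})$ by $\rho(b)$ gives $(p_j\ {-1}\ {-2})$. Thus the image contains ${\rm Alt}(V)$.

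It therefore contains the diagonal part of $\rho(b_k)$ for each even $k$. By $(*)$ it contains the pairs for $g=s^kx_js^{-k}$, for all $k\in\Z$ and $j\ge1$. If it contains the pairs for $g$ and $h$, then it contains $(gh,g^{-1},h^{-1},1,\dots,1)$, and so by $(*)$ the pairs for $gh$. Hence it contains all pairs.
\end{proof}

Let $H\subset F$ be the subgroup of elements which are readable at every vertex of $\Z/n$ and permute $\Z/n$. End points and weights give a homomorphism $H\to G\wr{\rm Sym}(\Z/n)$. Let $L$ be its kernel, so that $\ker\rho\subset L$.

By Lemma \ref{mono} each element of $W(\Z/n)$ is the image of an element of $H\cap\Fe$. Conjugating by $t\in H$, we see that it is also the image of an element of $H\cap\Fo$. The permutation of $t$ is even, so the image of $H$ also contains the diagonal element $(s,\dots,s)$.

\medskip
{\bf The classes of lifts.} We must understand the additive group
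$$\T=\{([w]_i)_{i\in\Z/n}: w\in L\}\subset M^n.$$
If $v\in H$ spells a path of weight $g$ from $i$ to $j$, then $[vwv^{-1}]_i=g[w]_j$. So $\T$ is invariant under the monomial matrices given by $W(\Z/n)$, and under multiplication by $s^{\pm1}$. Define
$$D=\{\mu\in M:(\mu,-\mu,0,\dots,0)\in\T\}.$$

\begin{lem}\label{tuples}
The set $D$ is a submodule of $\ker\epsilon$, and it contains $[w]_i-[w]_j$ for all $w\in L$ and $i,j\in\Z/n$. The group $\T$ contains every tuple in $D^n$ with sum zero, and every tuple $(\mu,0,\dots,0)$ with $\mu\in ID$.
\end{lem}

\begin{proof}
Invariance under ${\rm Alt}(\Z/n)$ gives the tuples with sum zero. All entries of a tuple in $\T$ have the same image under $\epsilon$, so $\epsilon(D)=0$.

Suppose a tuple in $\T$ has an entry $\mu$ and two other entries equal to zero. Subtracting its image under a 3--cycle on these places shows that $\mu\in D$. From an arbitrary $(\mu_i)\in\T$, a subtraction of the same kind produces a tuple with an entry $\mu_i-\mu_j$ and $n-3$ zeros. Hence $\mu_i-\mu_j\in D$.

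Clearly $sD=D$. If $g\in N$ and $\mu\in D$, applying $(g,1,g^{-1},1,\dots,1)$ shows that $(g\mu,-\mu,0,\dots,0)\in\T$. So $g\mu\in D$ and $((g-1)\mu,0,\dots,0)\in\T$. The elements $g-1$ generate $I$ as a right ideal, which completes the proof.
\end{proof}

\begin{lem}\label{stab}
If $v\in\Fe$ fixes $\alpha\in N\times V$, then the loop in $\tilde\Theta$ which $v$ spells at $\alpha$ has class $\epsilon(v)z_1$ in $M/D$.
\end{lem}

\begin{proof}
Write $\theta_\alpha(v)\in M/D$ for this class. Then $\theta_\alpha$ is a homomorphism on the stabilizer of $\alpha$.

We first show that $\theta_\alpha(v)=\theta_{\alpha'}(v)$ whenever both are defined. Suppose $v\in\ker\rho$. For $\alpha=(1,0)$ and $\alpha'=(1,1)$ the equality is given by Lemma \ref{tuples}. The group $W(V)$ is transitive on ordered pairs of points with different second coordinates, so conjugating $v$ gives it for all such pairs, and hence for all pairs. For general $v$, let $S\subset\Fe$ be the joint stabilizer of $\alpha$ and $\alpha'$. As $\rho(S)$ is perfect, $v\in(\ker\rho)[S,S]$. Both homomorphisms vanish on $[S,S]$, so they agree on $v$. We may therefore write $\theta(v)$.

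Call $v$ {\sl good} if the support of $\rho(v)$ has size less than $n/3$ and $\theta(v)=\epsilon(v)z_1$. Inverses of good elements are good. Each generator $b_k$ is good, since $[b_k]_{-1-k}=s^kz_1$.

Also, any point can be moved to any other by a good element. Indeed this can be done by an element of $W(V)$ with support of size at most 3. That element fixes some point, whose stabilizer in $W(V)$ is perfect. So it lifts to the commutator subgroup of the stabilizer in $\Fe$, where $\theta$ and $\epsilon$ both vanish.

Now let $v=v_1\cdots v_l$ fix $\alpha$, where the $v_i$ are good. We use induction on $l$. If $l\le3$ then the $v_i$ have a common fixed point, and we evaluate $\theta$ there. Otherwise choose a good $v'$ with $\alpha v'=\alpha v_1v_2$, and write
$$v=(v_1v_2v'^{-1})(v'v_3\cdots v_l).$$
Both factors fix $\alpha$ and are products of fewer than $l$ good elements. The result follows by applying $\theta_\alpha$.
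\end{proof}

\begin{lem}\label{kernel}
We have $D=\ker\epsilon$.
\end{lem}

\begin{proof}
As $\epsilon(z_1)=1$, it suffices to show that $D'=D+\Zs z_1$ is all of $M$.

The $t$--edges of $\tilde\Theta$ form disjoint lines, each with one vertex of height 0. Let $\Theta_{\rm ev}$ be the union of the $b$--edges of even height and the lines through $N\times V$. It is connected by Lemma \ref{mono}, and its loops at a point of $N\times V$ spell elements of $\Fe$. So $H_1(\Theta_{\rm ev})\subset D'$ by Lemma \ref{stab}. Since $sD'=D'$, the same holds for $\Theta_{\rm od}=s\Theta_{\rm ev}$.

These two graphs cover $\tilde\Theta$ and meet in the lines through $N\times\Z/n$. We have an exact sequence
$$H_1(\Theta_{\rm ev})\oplus H_1(\Theta_{\rm od})\longrightarrow M\stackrel{\partial}{\longrightarrow}\tilde H_0(N\times\Z/n),$$
and it remains to show that $\partial$ maps $D'$ onto the last term.

Let $\alpha=(1,0)$ and $\alpha'\in N\times\Z/n$. Choose an element of $W(\Z/n)$ which takes $\alpha$ to $\alpha'$ and whose support omits some $j$. Lift it to $v\in H\cap\Fe$ and to $v'\in H\cap\Fo$. Then $w=vv'^{-1}$ lies in $L$, and $\partial[w]_0=\pm(\alpha'-\alpha)$. On the other hand $[w]_0$ is congruent modulo $D$ to $[w]_j=[v]_j-[v']_j$, which lies in $D'$.
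\end{proof}

\begin{prop}\label{word}
There is $w\in L$ such that $([w]_i)_{i\in\Z/n}$ is obtained from $(z_1,\dots,z_n)$ by an invertible matrix over $\ZG$. Hence $X$ is a plus construction on the complex formed by attaching a 2--cell to $\Theta$ along $w$ at each vertex of $\Z/n$.
\end{prop}

\begin{proof}
Let $S\subset\Fe$ be the joint stabilizer of the points $(1,p_j)$. The element $v=b_2bb_2^{-1}$ lies in $S$ and has $\epsilon(v)=1$. Each $[v]_{p_j}$ is a lift of the plain loop at $a_j-2$, so $\kappa([v]_{p_j})=0$. As $\rho(S)=W(\Z/n)$ is perfect, there is $v_0\in\ker\rho$ congruent to $v$ modulo $[S,S]$. It too has $\epsilon(v_0)=1$ and $\kappa([v_0]_{p_j})=0$.

Read $v_0$ simultaneously from all the vertices of $V$. At each letter $b^{\pm1}$, exactly one of these paths crosses the loop at $-1$. Hence
$$\sum_{i\in\Z/n}\kappa([v_0]_i)=\sum_{u\in V}\kappa([v_0]_u)\equiv\epsilon(v_0)=1\pmod I.$$
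Write the left side as $1-\eta$ with $\eta\in I$. Since $z_1-z_2\in\ker\epsilon=D$, Lemma \ref{tuples} lets us add $\eta(z_1-z_2)$ to one entry of $([v_0]_i)$. We obtain a tuple $\tau\in\T$ whose entries all have $\epsilon=1$, and whose sum $\sigma$ has $\kappa(\sigma)=1$. Thus $\sigma\in z_1+\sum_{i>1}\ZG z_i$.

Now define
$$\mu_i=z_i+(1-\epsilon(z_i))z_2\quad(2\le i\le n),\qquad\mu_1=\sigma-\mu_2-\dots-\mu_n.$$
Here $\mu_2=z_2$, so $(\mu_i)$ is obtained from $(z_i)$ by elementary row operations. Its sum is $\sigma$. As $\epsilon(\sigma)=n$, every $\mu_i$ has $\epsilon(\mu_i)=1$. So $(\mu_i)-\tau$ has entries in $D$ and sum zero, and therefore $(\mu_i)\in\T$. The last assertion follows from Lemma \ref{change}.
\end{proof}

\section{Finitely generated subgroups}

We next modify the word $w$ so that our complex becomes the classifying space of a subgroup of $\langle t,b\mid w\rangle$. A second word is allowed for later use.

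\begin{lem}\label{pad}
Let $\Theta$ be as in \S3, and let $\nu$ range over $\{1\}$ or over $\{1,2\}$. Let $S_\nu\subset\Z/n$, and let $w_\nu,\xi_\nu\in F$ spell closed paths at every vertex of $S_\nu$. Suppose that $\xi_\nu$ is not a power of $t$ and is readable at no other vertex. Then each $w_\nu$ may be multiplied by conjugates of $\xi_\nu$ by powers of $t^n$, giving $w_\nu^*$, so that:

i) After cyclic reduction, $\Gamma=\langle t,b\mid w_\nu^*\rangle$ is a $C'(1/6)$ presentation with no proper powers.

ii) The complex $\K^*$ formed by attaching 2--cells to $\Theta$ along $w_\nu^*$ at the vertices of $S_\nu$ is aspherical, and $\pi_1\K^*\to\Gamma$ is injective.
\end{lem}

\begin{proof}
Multiplying by $\xi_\nu$ if necessary, we may assume that $w_\nu$ is not a power of $t$. The {\sl core} of a reduced word is what remains when its initial and final powers of $t$ are deleted. Let $C$ exceed the lengths of the $w_\nu$ and $\xi_\nu$. Choose multiples $Q,A$ of $n$ with $Q>4C$ and $A>1000Q$. Put $d_k=(-1)^k(A+kQ)$ and
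$$w_\nu^*=w_\nu\prod_{k=100\nu-99}^{100\nu}t^{d_k}\xi_\nu t^{-d_k}.$$
As a cyclic word, this consists of the core of $w_\nu$ and 100 copies of the core of $\xi_\nu$, separated by long powers of $t$. The absolute values of all these exponents, for all $\nu$, are distinct and lie between $A$ and $3A$. So a piece cannot meet two cores, and has length less than $7A$. Each relator has length greater than $100A$, and i) follows. We attach the cells of $\K^*$ along the cyclically reduced paths, which does not change its homotopy type.

Let $\gamma$ be a non-empty reduced path in $\Theta$ whose word is trivial in $\Gamma$. By Greendlinger's lemma, some subpath $\delta$ spells more than half of a cyclic permutation of some $(w_\nu^*)^{\pm1}$. So $\delta$ or its reverse contains one of the 100 copies of the core of $\xi_\nu$. The $t$--edges permute the vertices, so this core is readable at exactly $|S_\nu|$ vertices. The boundaries of the $|S_\nu|$ cells attached along $w_\nu^*$ reach the given copy of the core at distinct vertices, which therefore exhaust the possibilities. As $\Theta$ is folded, $\delta$ is part of one of these boundaries. Pushing $\delta$ across the cell shortens $\gamma$.

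By induction, every path whose word is trivial in $\Gamma$ is closed and null-homotopic in $\K^*$. So $\pi_1\K^*\to\Gamma$ is injective, and the universal cover of $\K^*$ embeds in that of the Cayley complex of $\Gamma$. The latter is a contractible 2--complex by i). So the former has $H_2=0$ and is contractible.
\end{proof}

\begin{thm}\label{finite}
Let $X$ be a finite D(2) complex.

i) $X$ is a plus construction on a finite cover of the Cayley complex of a presentation $\langle t,b\mid w\rangle$ if and only if $\chi(X)=0$.

ii) $X$ is a plus construction on $K(E,1)$, for a finitely generated subgroup $E$ of a torsion--free one--relator group, if and only if $\chi(X)\le0$ or $X$ is contractible.

iii) In all cases, $X$ is a plus construction on $K(E,1)$ for a finitely generated subgroup $E$ of a torsion--free group with at most two relators.

\noindent In each part the ambient presentation may be taken to have two generators and to satisfy $C'(1/6)$, and the plus construction may be applied to a finite aspherical 2--complex.
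\end{thm}

\begin{proof}
A finite cover as in i) has Euler characteristic 0, and the plus construction preserves homology. A non-trivial finitely generated subgroup $E$ of a torsion--free one--relator group has Betti numbers satisfying $b_2(E)\le b_1(E)-1$ \cite{LW}. This gives necessity in i) and ii). If $X$ is contractible we may take $E=1$.

Suppose $\chi(X)\le0$, and use the notation of \S3. The group $\ker\rho$ is a non-trivial normal subgroup of $\Fe$, so it is not abelian. Choose $\zeta\ne1$ in its commutator subgroup, and put
$$\zeta'=t\zeta t^{-1}\in\Fo,\qquad\xi=\zeta\zeta'\in[L,L].$$
No letter $b^{\pm1}$ cancels in this product. The first such letter of $\zeta$ occurs at even height, so $\xi$ is not readable at any $q_j$. From $p_j$ the word $\zeta$ returns to $p_j$, and the first letter $b^{\pm1}$ of $\zeta'$ would have to be read at $q_j$. So $\xi$ is readable exactly on $\Z/n$.

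Apply Lemma \ref{pad} to $S_1=\Z/n$, the word $w$ of Proposition \ref{word}, and $\xi$. Since $w^*\in w[L,L]$, the classes $[w]_i$ are unchanged. So $X$ is a plus construction on $\K^*$, which proves ii). If $\chi(X)=0$ then there are no vertices $p_j,q_j$, and $\K^*$ is an $n$--fold cover of the Cayley complex of $\Gamma$. This proves i).

It remains to prove iii) when $\chi(X)>0$. By Lemma \ref{mannan} we may assume that $X$ is the Cayley complex of a presentation with $e+1\ge2$ generators. Let $X_1$ be the subcomplex given by the first $e-1$ relators, so that $\chi(X_1)=-1$. Carry out the construction above for $X_1$, with $G=\pi_1X_1$ and $c=1$. The remaining $h=\chi(X)+1$ relators represent elements $\gamma_1,\dots,\gamma_h\in G$. Nielsen moves on these relators preserve the homotopy type of $X$, so by the Euclidean algorithm we may assume that the $\phi(\gamma_i)$ are all equal.

Take $n\ge h+2$ and $S_2=\{1,\dots,h\}$. The image of $H$ contains $W(\Z/n)$ and $(s,\dots,s)$. So there is $w_2\in H$ which spells a closed path of weight $\gamma_i$ at each $i\in S_2$. For each $u\in\Z/n\setminus S_2$, choose $v_u\in\Fe$ such that $\rho(v_u)$ is a 3--cycle which avoids $S_2$ and takes $u$ to $p_1$. Put
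$$\xi_2=\zeta\zeta'\prod_{u}v_u\zeta'v_u^{-1}.$$
This spells a closed path of weight 1 at each vertex of $S_2$.

The $v_u$ are distinct and non-trivial. So, by the normal form in $\Fe*\Fo$, no letter $b^{\pm1}$ of $\zeta$ or of any copy of $\zeta'$ cancels. Thus $\xi_2$ is not readable at $p_1$ or $q_1$, as before. To treat $u\in\Z/n\setminus S_2$, temporarily add a $b$--loop at $q_1$, so that $F$ acts on the vertices. Both $\zeta$ and $\zeta'$ act trivially. So the path from $u$ reaches its own copy of $\zeta'$ at $p_1$, and then uses the added loop. Hence $\xi_2$ is readable in $\Theta$ exactly on $S_2$.

Apply Lemma \ref{pad} to both words. The subcomplex of $\K^*$ formed by $\Theta$ and the cells for $w^*$ has an acyclic map to $X_1$ which induces the weight homomorphism. The other cells are attached along loops of weights $\gamma_1,\dots,\gamma_h$. So there is an acyclic map $\K^*\to X$.
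\end{proof}

\section{Consequences for the D(2) problem}

Mannan's theorem turned the D(2) problem into a question about perfect normal subgroups of arbitrary finitely presented groups. By Theorem \ref{universal}, every instance of the problem arises from a pair $P\lhd E$ of subgroups of one fixed one--relator group, with $P$ perfect. This includes the instances with finite fundamental group, although we do not decide whether any of these is a counterexample. By Theorem \ref{finite}, every counterexample with $\chi=0$ arises in the same way as that of \cite{Iva}, after passing to a finite cover. The cover is needed in general, since $H_1(X)$ may require more than two generators.

We can also say which fundamental groups occur.

\begin{cor}\label{relmod}
The following are equivalent for a finitely presented group $G$:

i) For some $d$, the group $G$ has $d$ generators whose relation module is generated by $d-1$ elements.

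ii) $G\cong E/P$, where $E$ has finite index in a torsion--free two--generator one--relator group and $P\lhd E$ is perfect.
\end{cor}

\begin{proof}
Assume i), and lift the module generators to relators. They present a group which maps onto $G$ with perfect kernel. This kernel is finitely normally generated, as $G$ is finitely presented. The plus construction on the Cayley complex is a finite D(2) complex \cite[Corollary 2.5]{Man}, with fundamental group $G$ and $\chi=0$. Now apply Theorem \ref{finite}.

Conversely, a subgroup $E$ of index $n$ has a presentation with $n+1$ generators and $n$ relators. As $P$ is perfect, these relators generate the relation module of $G$.
\end{proof}

A perfect subgroup lies in every term of the derived series. So in Corollary \ref{relmod} we have $E/E^{(k)}\cong G/G^{(k)}$ for all $k$. Thus solvable quotients cannot distinguish finite index subgroups of two--generator one--relator groups from arbitrary groups of positive deficiency. For example:

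\begin{cor}
Some two--generator one--relator group has a finite index subgroup $E$ for which $E/E^{(3)}$ has unsolvable word problem.
\end{cor}

\begin{proof}
Kharlampovich \cite{Kha} constructed a finitely presented group $S$ with $S^{(3)}=1$ and unsolvable word problem. The free product $G$ of $S$ with a free group of large finite rank has positive deficiency, so Corollary \ref{relmod} applies. The finitely generated group $E/E^{(3)}\cong G/G^{(3)}$ contains $S$ as a retract.
\end{proof}

\end{document}
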